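\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}
\newcommand{\PP}{\mathcal P_3}

\title{\large\bf Triangle-free planar graphs have $m$-fold choice number\\ at most $(13/4+o(1))m$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $m$-fold choice number of a graph is the least $a$ such that, from any lists of $a$ colors, one can give every vertex $m$ colors so that adjacent vertices have none in common. Hu and Xu proved that triangle-free planar graphs are $(15m,4m)$-choosable. We lower the ratio $15/4$ to $13/4+o(1)$: the $m$-fold choice number of every triangle-free planar graph is at most $13m/4+O(m^{2/3}\log^{1/3}m)$, where the implied constant is absolute. The proof combines circle packings, $T$-joins and discharging.
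\end{abstract}

\section{Introduction}

Graphs are finite and simple unless stated otherwise. We write $x^+=\max\{x,0\}$ and call a $5$-cycle a \emph{pentagon}. Following Erd\H{o}s, Rubin and Taylor \cite{ERT}, a graph $G$ is \emph{$(a,m)$-choosable} if, whenever each vertex $v$ has a list $L(v)$ of $a$ colors, there are $m$-sets $\phi(v)\subseteq L(v)$ that are disjoint on adjacent vertices. The least such $a$ is the \emph{$m$-fold choice number} $ch_m(G)$. The \emph{strong fractional choice number}, introduced by Zhu \cite{Zhu}, satisfies $ch^s_f(G)=\sup_m (ch_m(G)-1)/m$; see \cite{XZ}. For a class of graphs, both parameters are defined by taking suprema.

Alon, Tuza and Voigt \cite{ATV} showed that $\inf_m ch_m(G)/m$ is the fractional chromatic number of $G$. The values of $m$ they need depend on $G$, so their theorem gives no bound for a whole class at a fixed $m$. The ordinary choice number does not bound $ch_f^s$ either, as Gu and Xu \cite{GX} and Hu and Li \cite{HL} recently showed.

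Let $\PP$ be the class of triangle-free planar graphs. Its members are $3$-colorable by Gr\"otzsch's theorem, but need not be $3$-choosable \cite{Voigt}. Greedy coloring gives $ch_m(\PP)\le 4m$. Jiang and Zhu \cite{JZ} proved that $ch_m(\PP)\ge 3m+\lceil m/17\rceil$, and asked whether the greedy bound can be improved for some $m$. Hu and Xu \cite{HX} answered this by proving that every graph in $\PP$ is $(15m,4m)$-choosable for all $m$. The following question remains.

\begin{question}\label{q}
What is the asymptotic value of $ch_m(\PP)/m$?
\end{question}

These results place the answer between $3+\frac1{17}$ and $3+\frac34$. Our main result replaces $\frac34$ by $\frac14$.

\begin{theorem}\label{main}
There is a constant $\gamma$ such that, for every integer $m\ge2$ and every triangle-free planar graph $G$,
\[
ch_m(G)\le \frac{13}{4}m+\gamma\, m^{2/3}(\log m)^{1/3}.
\]
In particular, $\limsup_{m\to\infty}ch_m(\PP)/m\le 3+\frac14$.
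\end{theorem}

Theorem~\ref{main} improves the theorem of Hu and Xu for all $m$ beyond an absolute constant. It says nothing new for small $m$, so it does not by itself lower their bound on $ch^s_f(\PP)$. It also leaves Question~\ref{q} open; Remark~\ref{limit} explains why our method stops at $13/4$.

We derive Theorem~\ref{main} from a continuous statement. Let the lists be subsets of $\mathbb R$ of finite Lebesgue measure. A \emph{measurable coloring} gives each vertex a subset of its list of measure $1$, with disjoint sets on adjacent vertices.

\begin{theorem}\label{ext}
Let $G$ be a triangle-free plane graph whose outer face is bounded by a $4$-cycle $C$. If every vertex outside $C$ has a list of measure at least $13/4$, then every measurable coloring of $C$ extends to $G$.
\end{theorem}

Several ingredients come from earlier work. Assigning each color to a random independent set is the method of \cite{ATV}. Ordering a planar graph by the radii of a circle packing is studied in \cite{NPW}, and shifted grids at many scales are used for disk graphs in \cite{EJS}. Odd cycle transversals of plane graphs are obtained from $T$-joins in \cite{FHRV,KSS}. Fractional colorings of graphs in $\PP$ that favor one prescribed vertex appear in \cite{DH}.

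Section~\ref{sec-pre} shows how to round measurable colorings and develops our tool for finding random bipartite subgraphs. Section~\ref{sec-red} removes the short separating cycles. Section~\ref{sec-dis} turns the remaining task into a flow problem, verifies its cut condition by discharging, and completes the proofs.

\section{Preliminaries}\label{sec-pre}

\subsection{Rounding measurable colorings}

\begin{lemma}\label{round}
Assume Theorem~\ref{ext}. There is a constant $\gamma_0$ with the following property. If $N\ge15$ is an integer, $M=4a/13\ge\gamma_0N^3\log N$ and $m\le(1-14/N)M-1$, then every $G\in\PP$ is $(a,m)$-choosable.
\end{lemma}

\begin{proof}
We use Theorem~\ref{ext} in the following form.
\begin{quote}
$(*)$ Let $F$ be a triangle-free plane graph and $Z$ a set of at most two vertices on its outer face. Suppose each $v\notin Z$ has a finite list $L'(v)$ of size at least $(13/4-|N_F(v)\cap Z|)M$. Then there are random independent sets $I_i$ of $F-Z$, one for each color $i$, with $\sum_{i\in L'(v)}\Pr(v\in I_i)\ge M$ for all $v\notin Z$.
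\end{quote}
To see this, add isolated vertices so that $|Z|=2$, delete any edge inside $Z$, and add two vertices that form a facial $4$-cycle with $Z$. Represent the colors by disjoint intervals of length $1/M$. Color the $4$-cycle with new unit intervals, and add each of these to the lists of the neighbors of its vertex. Apply Theorem~\ref{ext}, and let $I_i$ consist of the vertices that receive a uniformly random point of the interval $i$.

Let $L$ assign $a$ colors to each vertex of $G$. By Koebe's theorem \cite{Koebe}, we may regard the vertices as closed disks with disjoint interiors, adjacent vertices being tangent. Put
\[
\beta=8N,\qquad \Lambda=\beta^{N+1},\qquad W=50N\Lambda,\qquad m_1=\lfloor(1-7/N)M\rfloor .
\]
Let $V_j$ be the set of disks with radius in $[\Lambda^{-j},\Lambda^{1-j})$. We color in stages, in increasing order of $j$. After stage $j$, each vertex of $V_j$ will have $m_1$ colors, each vertex of an earlier class will have $m$ colors, and the other vertices will be uncolored. As $m_1\ge m$, this suffices.

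At most two disks of radius at least $8\sigma$ meet a square $Q$ of side $\sigma$. Indeed, each contains a disk of radius exactly $8\sigma$ that meets $Q$, and among three points within distance $9\sigma$ of the center of $Q$, two are at distance at most $9\sqrt3\sigma<16\sigma$. Let $Z$ be the set of these large disks, and let $A$ be a nonempty set of disks contained in $Q$. The centers of the disks in $Z$ are extreme points of the convex hull of $Q$ and these centers. Hence $Z$ lies on the outer face of the straight-line drawing of $G[A\cup Z]$.

Consider stage $j$, and let $\phi$ be the current coloring. Rescale so that the radii in $V_j$ lie in $[1/\Lambda,1)$. Only the vertices of $U=V_j\cup V_{j-1}$ will be changed. For each color $i$ and each point $p\in W\mathbb Z^2$, choose independently and uniformly:
\begin{itemize}[nosep]
\item an axis-parallel square centered at $p$, with half-side in $[W,2W]$;
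\item a number $\sigma_p\in\{\beta,\beta^2,\ldots,\beta^N\}$, and a translate of the square grid of side $\sigma_p$;
\item a seed in $[0,1]$.
\end{itemize}
Fix $i$. If $v\in U$ meets the boundary of one of the chosen squares, it is \emph{discarded}. Otherwise its \emph{label} is the lexicographically first $p$ whose square contains it. It is then \emph{kept} if its radius is at least $8\sigma_p$, \emph{active} if its radius is at most $\sigma_p/N$ and it meets no line of the grid of $p$, and discarded in all other cases.

A discarded vertex does not get $i$, and a kept vertex $v$ gets $i$ if and only if $i\in\phi(v)$. Let $A$ be the set of active vertices with label $p$ in one cell $Q$ of the grid of $p$, and let $Z$ be as above. Remove from the lists on $A$ the colors that $\phi$ gives to their neighbors in $Z$. Then $(*)$ applies, and we fix one solution in advance for every possible pair $(A,Z)$. Sample $I_i$ using the seed of $p$, and give $i$ to those members of $I_i$ whose reduced lists contain it. The result is proper: adjacent undiscarded vertices of $U$ have the same label, adjacent active vertices lie in the same cell, and every kept or earlier neighbor of $A$ belongs to $Z$.

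Only $25$ points $p$ can affect a given $v\in U$. So $v$ meets the boundary of a square with probability at most $25\cdot2\Lambda/W=1/N$. Its radius lies in $(\sigma_p/N,8\sigma_p)$ for at most one value of $\sigma_p$, and a disk of radius at most $\sigma_p/N$ meets the grid with probability at most $4/N$. Thus $v$ is discarded with probability at most $6/N$. No vertex of $V_j$ is kept, and the geometric choices have the same distribution for all colors. Hence $v$ expects at least $(1-6/N)M$ colors if $v\in V_j$, and at least $(1-6/N)m_1$ colors if $v\in V_{j-1}$.

By Hoeffding's inequality, $v$ falls more than $M/N$ below its expectation with probability at most $\exp(-8M/(13N^2))$. Comparing areas shows that $v$ shares random choices with at most $(11W\Lambda)^2=\exp(O(N\log N))$ vertices of $U$. For large $\gamma_0$, the Lov\'asz Local Lemma gives an outcome in which no vertex falls this far. Deleting surplus colors finishes the stage.
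\end{proof}

\subsection{Random bipartite subgraphs}

Let $F$ be a triangle-free plane graph. A \emph{weighting} of $F$ consists of nonnegative numbers $s_0(e)$ for the edges $e$, \emph{shares} $s(v,e)$ for the ends $v$ of $e$, and \emph{bonuses} $t(v,K)$ for the pentagons $K$ and their vertices $v$. The \emph{length} of $e=uv$ is $\ell(e)=s_0(e)+s(u,e)+s(v,e)$. Let $s(v,K)$ be the sum of the shares of $v$ on its two edges in $K$. The \emph{load} of $v$ is
\[
\lambda(v)=\max\Big\{\sum_e s(v,e)+\frac12\sum_Kt(v,K),\ \max_K\big(s(v,K)+t(v,K)\big)\Big\}.
\]

\begin{lemma}\label{join}
Suppose that
\begin{enumerate}[label=(\alph*),nosep]
\item every subgraph with all degrees even and at least seven edges has length at least $7$;
\item $\ell(K)+\sum_vt(v,K)\ge7$ for every pentagon $K$;
\item for each $v$, the pentagons with $t(v,K)>0$ have disjoint interiors, and $v$ has no share on an edge inside any of them.
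\end{enumerate}
Then there are random sets $T\subseteq V(F)$ and $J\subseteq E(F)$ such that $F-T-J$ is bipartite, $\Pr(v\in T)\le\lambda(v)/7$ and $\Pr(e\in J)\le s_0(e)/7$.
\end{lemma}

\begin{proof}
We first weight the angles at each vertex $v$. Add $s(v,e)$ to both angles next to $e$, and add $t(v,K)$ to one angle inside $K$. If $t(v,K)>0$, the weight inside $K$ is then $s(v,K)+t(v,K)$. At most one such $K$ has less weight outside than inside, and we add the difference to an angle outside it. The total weight at $v$ is at most $2\lambda(v)$.

Form a multigraph $R$ on the vertices and faces of $F$. Each angle gives an edge between its vertex and its face, with the weight just defined. Each edge $e$ gives an edge of weight $s_0(e)$ between its two faces. Let $O$ be the set of faces of odd length.

Take a set of nodes of $R$ containing an odd number of members of $O$, and let $D$ consist of the edges of $F$ that have a face of this set on exactly one side. Then $D$ has even degrees and an odd number of edges, so it is a pentagon or has at least seven edges. A share $s(v,e)$ with $e\in D$ puts weight on both sides of the cut. So the cut has weight at least $\ell(D)$, whichever side contains $v$. If $D$ is a pentagon, each $v\in D$ contributes at least $s(v,D)+t(v,D)$. By (a) and (b), the cut has weight at least $7$.

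An \emph{$O$-join} is a set of edges whose odd-degree nodes are exactly those of $O$. Edmonds and Johnson \cite{EJ} proved that a nonnegative vector giving weight at least $1$ to every cut that splits $O$ into odd parts dominates a convex combination of $O$-joins. So there is a random $O$-join $Y$ containing each edge with probability at most one seventh of its weight. Let $T$ be the set of vertices of $F$ met by $Y$, and let $J$ be the set of edges of $F$ whose duals lie in $Y$. Vertices of $T$ have degree at least two in $Y$, which gives the probability bounds. An odd cycle encloses an odd number of faces in $O$, so $Y$ crosses it, and the cycle meets $T$ or $J$.
\end{proof}

\begin{remark}\label{bundle}
We may also give a weight $w$ to a \emph{bundle}, that is, a set of consecutive edges at one vertex. In $R$ we join the faces before and after the bundle by an edge of weight $w$. The whole bundle is then deleted with probability at most $w/7$, in addition to $T$ and $J$. In (a) and (b), $w$ is added to the length of every subgraph that contains an odd number of edges of the bundle.
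\end{remark}

\subsection{Two counting tools}

The first tool is a special case of the max-flow min-cut theorem.

\begin{observation}\label{hall}
Suppose that costs $c_i$ are to be divided among vertices with given capacities, and that $v$ may pay at most $u_{iv}$ towards $c_i$. This is possible if, for every vertex set $X$, the \emph{forced cost} $\sum_i(c_i-\sum_{v\notin X}u_{iv})^+$ is at most the total capacity of $X$.
\end{observation}

\begin{observation}\label{poly}
Let $F'$ be a subgraph of a plane graph $F$, and let $X\subseteq V(F')$. Let $f$ be a face of $F'$ with $\eta+1$ boundary components and $n$ angles at vertices of $X$. Then
$\sum_K(|V(K)\cap X|-2)^+\le(n-2+2\eta)^+$, where $K$ ranges over the pentagons that bound faces of $F$ contained in $f$.
\end{observation}

Indeed, draw inside each $K$ the polygon spanned by its vertices in $X$. These polygons have disjoint interiors, and a triangulation on the $n$ angles has at most $n-2+2\eta$ triangles.

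\section{Reducible configurations}\label{sec-red}

Let $G$ and $C$ be as in Theorem~\ref{ext}, and put $H=G-V(C)$. We call $G$ \emph{reduced} if every $4$-cycle other than $C$ bounds a face and no vertex of $H$ has two neighbors on $C$.

\begin{claim}\label{reduced}
A counterexample to Theorem~\ref{ext} with fewest vertices is reduced.
\end{claim}

\begin{proof}
If another $4$-cycle has a nonempty interior, extend the coloring first to the rest of the graph and then to that interior. If $v$ has two neighbors on $C$, they are opposite and $v$ has no third one. Color $v$, and extend the coloring into the two resulting $4$-cycles.
\end{proof}

From now on $G$ is reduced. Let $B$ be the set of vertices of $H$ that have a neighbor on $C$; this neighbor is the \emph{anchor} of the vertex. After removing the colors of the anchors and trimming, we must color $H$ from lists of measure $9/4$ on $B$ and $13/4$ elsewhere.

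A \emph{strategy} gives, for each $S\subseteq B$, a random independent set $I_S$ of $H-(B\setminus S)$. The vertices of $S$ are \emph{present}, and those of $B\setminus S$ are \emph{absent}. We say that $v$ has \emph{load at most $\lambda$} in $I_S$ if $\Pr(v\in I_S)\ge\frac12(1-\lambda/7)$. The \emph{cost} of a function $S\mapsto\alpha+\sum_{v\in S}\kappa_v$ with nonnegative coefficients is $13\alpha+9\sum_v\kappa_v$. A strategy is \emph{good} if every present vertex has load at most $7/9$, and the load of every vertex outside $B$ is bounded by a function of cost at most $35$.

A good strategy gives a coloring. Partition $\mathbb R$ according to which lists contain a point. Divide each part that lies in some list in proportion to the distribution of $I_S$, where $S$ is the set of vertices of $B$ whose lists contain that part. A vertex of $B$ receives measure at least $\frac94\cdot\frac49=1$. Any other vertex receives at least $\frac12(\frac{13}4-\frac{35}{28})=1$.

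\subsection{Edges inside $B$}

An edge of $H[B]$ is a \emph{corner edge} if its anchors are adjacent, and a \emph{cross edge} if they are opposite. A corner edge forms a $4$-face with its anchors, which we call its \emph{pocket}. A cross edge and its anchors divide the disk into two sides bounded by $5$-cycles. If one of these is a face, we call it the pocket of the edge.

\begin{claim}\label{cross}
Let $uu'$ be a cross edge without a pocket, and let $G_1,G_2$ arise from $G$ by deleting the vertices inside one side or the other. If $G_1$ and $G_2$ have good strategies, then so does $G$.
\end{claim}

\begin{proof}
Thin both strategies so that each of $u,u'$, when present, is chosen with probability exactly $4/9$. As $u$ and $u'$ are adjacent, the two random sets now have the same distribution on $\{u,u'\}$. Couple them so that they agree there, and take their union.
\end{proof}

Until Section~\ref{sec-end} we assume that every edge of $H[B]$ has a pocket. Different pockets use different edges of $C$, and each pocket contains the anchor edges at both ends of its edge. So $H[B]$ has at most four edges and maximum degree at most two. If it contains a cycle, then $H$ is a $4$-cycle, and a random color class gives a good strategy. We therefore assume that $H[B]$ is a union of paths.

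\subsection{Interiors of pentagons}

As long as some pentagon of $H$ has a vertex inside it, delete its interior. Call the resulting graph $G_0$, and put $H_0=G_0-V(C)$. Then $B\subseteq V(H_0)$, every pentagon of $H_0$ bounds a face of $G_0$, and all deleted vertices lie in these faces.

Let $K$ be a pentagon of $H_0$, and consider its interior in $H$. If an inner vertex $y$ has two neighbors on $K$, these are the two neighbors of some $v\in V(K)$. The resulting $4$-cycle bounds a face, so $v$ has no neighbor inside $K$. Replace $v$ by $y$ in the pentagon, and call $y$ a \emph{copy} of $v$. Copies of copies are also called copies. Repeat until a pentagon $K^*$ is reached on which no inner vertex has two neighbors.

In the graph drawn in the closed disk of $K^*$, repeatedly delete the interiors of pentagons other than $K^*$. We call the result a \emph{piece}, and glue it into the face $K$ by identifying $K^*$ with $K$. Treat the pentagons of the piece other than $K^*$ in the same way, recursively. This gives a plane graph $H'\supseteq H_0$. Sending each copy to its original defines a homomorphism $H\to H'$.

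\begin{claim}\label{fold}
The graph $H'$ is triangle-free, and each of its pentagons lies in $H_0$ or in one piece.
\end{claim}

\begin{proof}
We show that no vertex $o$ off a gluing pentagon $K$ has two neighbors on $K$. If $o$ is inside $K$, then $o$ would have two neighbors on the boundary of its own piece, contrary to the construction.

Suppose that $o$ lies in the graph $D$ in which $K$ is a face, where $D$ is $H_0$ or a piece. Let $v$ be the vertex of $K$ between the two neighbors of $o$. The $4$-cycle through $o$ and $v$ bounds a face of $D$, so the pentagon $K-v+o$ encloses $v$. This pentagon must then be the boundary of the piece $D$, and $v$ has two neighbors on it, a contradiction. For any other $o$, the two neighbors lie on another gluing pentagon of $D$, and we use the first case or induction on the depth.

A cycle with vertices on both sides of a gluing pentagon therefore has length at least six.
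\end{proof}

\begin{claim}\label{piece}
In each piece, shares and bonuses can be given to the inner vertices so that every inner edge has length $1$, the bonuses on every pentagon other than the boundary sum to $2$, no bonus exceeds $1$, and all loads are at most $8/3$.
\end{claim}

\begin{proof}
Let $K=k_1\cdots k_5$ be the boundary. Every other pentagon has at least two inner vertices. If it has exactly two, we call it an \emph{ear}; it then consists of two edges of $K$ and an inner path of length three. Thus there are at most two ears.

Suppose that two ears share an inner vertex $y$. Up to symmetry they are $k_1k_2k_3y'y$ and $k_1k_5k_4y''y$, and the only other face is $yy'k_3k_4y''$. Let each inner vertex take the whole of its edge to $K$. Let $y$ take the share $1/3$ of $yy'$ and of $yy''$, and the bonus $1$ on each ear. Let $y'$ and $y''$ take the remaining shares, and the bonus $1$ on both of their pentagons. All loads are $8/3$.

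Otherwise, for each ear with inner vertices $y,y'$, assign to each of them in advance the bonus $1$ and a share $1/3$ of $yy'$. On the other pentagons allow bonuses up to $2/3$. Then $s(v,K')+t(v,K')\le8/3$ always holds. It remains to distribute the rest so that $\sum s+\frac12\sum t\le8/3$ at each inner vertex. We apply Observation~\ref{hall}, each edge and each pentagon having cost $1$.

Let $X$ be a set of $n\ge1$ inner vertices. Suppose that the graph induced by $X^*=X\cup V(K)$ has $e$ inner edges and $f_4$ faces of length four. Let $r\le2$ be the number of ears with exactly one inner vertex in $X$. A pentagon $K'$ forces at most $(|V(K')\cap X^*|-2)^+/3$, except that the advance payments add $1/6$ for each of these $r$ ears. Summing Observation~\ref{poly} over the faces that are not $4$-faces, we see that the forced cost is at most
\[
e+\frac{2n+3-2f_4}{3}+\frac r6 .
\]
Euler's formula gives $3e\le5n+f_4$. This is strict if $r>0$, because the face containing an omitted vertex has length at least six or a disconnected boundary. So the forced cost is at most $(7n+3)/3$, which suffices for $n\ge3$.

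If $n=2$, then $e\le3$. When $e=3$, either $f_4=1$, or $X$ lies on an ear and $r=0$. In each case the forced cost is at most $16/3$.

Let $X=\{y\}$. If $r=0$, the forced cost is at most $1+5/3$. Otherwise let $k_1k_2k_3y'y$ be the ear. Any other pentagon with positive forced cost contains $y$ and one edge of $K$, and forces $1/3$. That edge is not $k_4k_5$, since $y$ would then lie on a second ear. So the forced cost is at most $1+\frac56+\frac23<\frac83$.
\end{proof}

It remains to weight $H_0$ for each $S$. Given such a weighting, add the weights of Claim~\ref{piece}, apply Lemma~\ref{join} to $H'$, and choose one side of a bipartition of $H'-T-J$ by a fair coin. Let $I_S$ consist of the vertices of $H$ whose images lie on this side, except those that are absent or \emph{yield}. This set is independent provided that every edge of $H$ with image in $J$ has an end that is absent or yields.

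Except where stated in Section~\ref{sec-exc}, $s_0$ will be positive only on edges of $H_0$ with an absent end, and a copy of an absent vertex yields when one of its edges has its image in $J$. For a copy of $v$ inside a pentagon $K$ of $H_0$, only the two edges of $K$ at $v$ matter. We will keep their total $s_0$-value at most $8/3$. Every other copy has the load of its original. Note that the constant load $8/3$ has cost $104/3<35$.

\section{Discharging}\label{sec-dis}

In Sections~\ref{sec-cost} and~\ref{sec-charge} we assume that $H[B]$ has no path with four edges and that no pentagon of $H_0$ has four vertices in $B$. Section~\ref{sec-exc} removes these assumptions.

\subsection{Lengths and costs}\label{sec-cost}

Edges of $H_0$ with an end in $B$ receive \emph{cheap} length. Cheap length is divided into shares when no end of the edge is absent, and is put entirely into $s_0$ otherwise. So a unit of cheap share costs $9$, and a unit of ordinary share costs $13$.

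A vertex $x\notin B$ of a pentagon $K$ of $H_0$ is \emph{hidden} if its two neighbors on $K$ lie in $B$ and have the same anchor. It then lies on a $4$-face with that anchor, and has degree two in $G_0$. A pentagon has at most one hidden vertex. Each edge $xv$ at a hidden vertex receives the ordinary length $1/6$ and the cheap length
\begin{equation}\label{hidden}
\min\{5/3,\ 8/3-\ell'\},
\end{equation}
where $\ell'$ is the length of the other edge of $K$ at $v$. All of this is the share of $x$, at a cost of at most $2(15+13/6)<35$. The other edges of $H_0$ have length $1$, so \eqref{hidden} equals $5/3$ for now.

The bonuses on a pentagon $K$ must sum to its \emph{demand} $(7-\ell(K))^+$, which is $1/3$ if $K$ has a hidden vertex and $2$ otherwise. Vertices of $B$ and hidden vertices give no bonus. Any other vertex of $K$ may give up to its \emph{limit}, which is $1$ if it has a neighbor on $K$ in $B$, and $2/3$ otherwise.

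We thus have the following \emph{payment problem}. Each edge without a hidden end costs $9$ or $13$ per unit of length, and is paid by its ends. Each unit of bonus costs $13/2$. Vertices of $B$ have capacity $7$, and the other non-hidden vertices have capacity $33$.

There is one exception. Call a pentagon \emph{poor} if it has exactly two corner edges. It then has three consecutive vertices in $B$, and one edge with no end in $B$. If two poor pentagons share this edge, both of its ends have capacity $35$.

\begin{observation}\label{balance}
Suppose that $u\notin B$ pays $\nu$ in total and has no bonus above $1$. Then one of the following holds.
\begin{enumerate}[label=(\arabic*),nosep]
\item The load of $u$ is bounded by a function of cost at most $\nu+2$. The cost is at most $\nu$ if no bonus of $u$ exceeds half of their sum.
\item Some bonus $t(u,K)$ exceeds half of their sum, the shares of $u$ off $K$ total less than $1/2$, and the load equals $s(u,K)+t(u,K)$ for every $S$.
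\end{enumerate}
\end{observation}

\begin{proof}
Let $\tau$ be the sum of the bonuses, let $t(u,K)$ be the largest one, and put $d=t(u,K)-\tau/2\le1/2$. Let $o_S$ be the total share of $u$ off $K$. The load is $s(u,K)+\tau/2+\max\{o_S,d\}$. If $d\le0$, its cost is $\nu$. If $0<d\le o_B$, then $\max\{o_S,d\}\le d+(1-d/o_B)o_S$, which raises the cost by at most $13d-9d\le2$. If $o_B<d$, then (2) holds.
\end{proof}

In case (2) the cost is at most $13+13+26/3$ or $9+13+13$, and so at most $35$. A vertex of capacity $35$ must give the bonus $1$ to two poor pentagons, so its cost is $\nu$. The hypotheses of Lemma~\ref{join} hold by Claims~\ref{fold} and~\ref{piece}. Hence a solution of the payment problem gives a good strategy.

\subsection{Final charges of the faces}\label{sec-charge}

We verify the condition of Observation~\ref{hall} for a set $X$ of non-hidden vertices. Adding to $X$ a vertex of $B$ with a neighbor in $X$ adds $7$ to the capacity and at least $7$ to the forced cost. A component of $H_0[X]$ contained in $B$ can pay for its own edges. We may therefore assume that
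\begin{equation}\label{closed}
\text{$X$ contains all its neighbors in $B$, and no component of $H_0[X]$ lies in $B$.}
\end{equation}

Let $\psi(K)$ be twelve times the forced cost of a pentagon $K$, and put $X_K=X\cap V(K)$. Then $\psi(K)$ is the positive part of the number obtained from $156$ as follows: for each vertex of $K$ outside $X\cup B$, subtract $130$ if it is hidden, $78$ if it is not hidden but has a neighbor on $K$ in $B$, and $52$ otherwise.

\begin{observation}\label{psi}
Suppose that $\psi(K)>0$.
\begin{enumerate}[label=(\arabic*),nosep]
\item We have $V(K)\cap B\subsetneq X_K$ and $\psi(K)\le52(|X_K|-2)$.
\item If $|X_K\setminus B|=1$, then either $X_K$ induces a path with three edges and $\psi(K)\le78$, or it induces a path with two edges and $\psi(K)\le26$.
\end{enumerate}
\end{observation}

\begin{proof}
If a vertex of $V(K)\cap B$ is outside $X$, then by \eqref{closed} so are the two nearest vertices of $V(K)\setminus B$ on either side, and they subtract at least $156$. Also $\psi(K)=0$ if $X_K\subseteq B$. This proves (1). In (2), a single omitted vertex has a neighbor on $K$ in $B$. If two vertices are omitted, one of them has no such neighbor. So the two are adjacent, and the other one has such a neighbor.
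\end{proof}

In particular we may assume that $X\ne\emptyset$. Let $G_X=G_0[V(C)\cup X]$. A \emph{side} of an inner face $f$ of $G_X$ is an occurrence of an edge on its boundary, and a \emph{hole} is a boundary component other than the outer one. If $f$ has $k$ sides and $\eta$ holes, its initial charge is
\[
\omega(f)=99(k-4)+396\eta+21n_0+45n_1-57n_2-\Psi .
\]
Here $n_0$ counts the sides in $H$ with no end in $B$, $n_1$ counts the other sides in $H$, and $n_2$ counts the sides joining $H$ to $C$. The term $\Psi$ is the sum of $\psi(K)$ over the pentagons inside $f$.

Let $e=|E(H_0[X])|$ and $b=|X\cap B|$. Euler's formula gives $2|X|=e+b+\sum_f\big((k-4)/2+2\eta\big)$. The capacity of $X$ is $33|X|-26b$, apart from the exceptional capacities. It follows that $\sum_f\omega(f)$ is twelve times this capacity minus twelve times the forced cost. If two poor faces of $G_X$ share their edge with no end in $B$, we use the exceptional capacities to add $24$ to each. It suffices to show that the total charge is nonnegative.

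\medskip
\noindent{\bf Discharging rules.}
\begin{enumerate}[label={\bf R\arabic*},nosep]
\item A $4$-face $avxv'$, where $a$ is the anchor of both $v$ and $v'$, takes $12$ across each of $vx$ and $xv'$.
\item The pocket of a corner edge takes $69$ across that edge.
\item A poor face takes $18$ across its edge with no end in $B$, unless the face on the other side is also poor.
\end{enumerate}

\begin{lemma}\label{faces}
Every inner face $f$ of $G_X$ has final charge $\omega^*(f)\ge0$.
\end{lemma}

\begin{proof}
In R1 we have $x\notin B$, since otherwise $vxv'$ would be a component, contrary to \eqref{closed}. Two faces as in R1 cannot share an edge of $H$, as this would give a separating $4$-cycle. So the faces in R1 and R2 end with charge $0$. The pocket of a cross edge has charge $30$.

Let $f$ be any other face. After R1 and R2, a corner side is worth $-24$ to $f$, any other side in $H$ with an end in $B$ is worth at least $33$, and the remaining sides in $H$ are worth $21$. Let $c$ be the number of corner sides of $f$, and let $\rho$ be the number of sides across which $f$ pays by R3. Then $c+2\rho\le4$.

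If $f$ meets $C$, a \emph{segment} of $f$ is a maximal subwalk in $H$ of its outer boundary. A segment starts and ends in $B$. It also has a vertex outside $B$, since otherwise the pockets along it would make it a component of $H_0[X]$.

In the estimates below we count $33$ only for the following sides, and $21$ for all other non-corner sides in $H$. In each segment we take the first and last sides with exactly one end in $B$. If there is no segment and $c>0$, we take the two sides next to one maximal subwalk in $B$ that contains a corner side. We bound $\Psi$ by Observations~\ref{poly} and~\ref{psi}(1) unless stated otherwise.

\medskip
\noindent{\bf Case 1.} $f$ has no segment and no hole.

Put $\epsilon=24$ if $c>0$, and $\epsilon=0$ otherwise. If $k=4$, then $\Psi=0$ and
\[
\omega^*(f)\ge84+\epsilon-45c-18\rho .
\]
This is positive, because $c\le2$, and $\rho=0$ when $c=2$. If $k=5$, then $\Psi=156$. A poor face has charge at least $-18$ before receiving $18$ or $24$. Any other $5$-face has $c\le1$ and
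\[
\omega^*(f)\ge48+\epsilon-45c-18\rho>0 .
\]
If $k\ge6$, then $\Psi\le52(k-2)$, so
\begin{equation}\label{long}
\omega^*(f)\ge68k-292+\epsilon-45c-18\rho .
\end{equation}
This is positive unless $k=6$ and $c=4$. In that case only one vertex of $f$ is outside $B$. Each side lies on at most one pentagon inside $f$, so Observation~\ref{psi}(2) gives $\Psi\le156$. Hence $\omega^*(f)\ge198-96+66-156>0$.

\medskip
\noindent{\bf Case 2.} $f$ has one segment and no hole.

Suppose that the segment has $h$ sides and that $f$ has $j$ sides on $C$. Then $c+\rho\le h-2$ and $\Psi\le52(h-1)$, and
\begin{align}
\omega^*(f)&\ge120h+99j-288-45c-18\rho-\Psi\label{seg}\\
&\ge68h+99j-236-45c-18\rho.\label{crude}
\end{align}
If $h=2$, then $j\ge1$, as $f$ is not a face of R1. A pentagon containing the segment has two omitted vertices with neighbors in $B$. So $\Psi=0$ and $\omega^*(f)\ge51$. If $h\ge3$ and $j\ge1$, then \eqref{crude} is at least $23h-47>0$.

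Let $j=0$. The ends $v,v'$ of the segment are distinct and have the same anchor. Suppose first that the segment is $vuu'v'$. If $\psi(K)>0$ for a pentagon $K$ inside $f$, then $X_K$ is $\{v,u,u'\}$, or $\{u,u',v'\}$, or the whole segment; in the last case the fifth vertex is hidden. So $K$ contains $uu'$ and $\psi(K)\le26$. Hence
\begin{equation}\label{three}
\omega^*(f)\ge46-45c-18\rho>0 .
\end{equation}

Now let $h\ge4$. We claim that $\Psi\le52(h-2)$. Otherwise the polygons on the sets $X_K$ with $\psi(K)>0$ tile the polygon spanned by the segment. Then $v$ and $v'$ are consecutive in some $X_K$. Between them, $K$ has one hidden vertex or two vertices with neighbors in $B$. Thus $\psi(K)\le52(|X_K|-2)-52$, a contradiction. It follows that
\begin{equation}\label{four}
\omega^*(f)\ge68h-184-45c-18\rho .
\end{equation}
This is positive unless $h=4$ and $c=2$. In that case Observation~\ref{psi}(2) gives $\Psi\le78$, and \eqref{seg} gives $\omega^*(f)\ge24$.

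\medskip
\noindent{\bf Case 3.} $f$ has $g\ge2$ segments and no hole.

The segments have $h\ge2g+c+\rho$ sides in total, and $\Psi\le52(h+g-2)$. Hence
\begin{equation}\label{many}
\omega^*(f)\ge68h+56g-292-45c-18\rho\ge192g-292\ge92 .
\end{equation}

\noindent{\bf Case 4.} $f$ has a hole.

The outer boundary of $f$ is not the boundary of an inner face of $G_0$. So it is $C$, or one of \eqref{long}, \eqref{crude} with $h+j\ge3$, and \eqref{many} applies to it. These estimates bound $\Psi$ only by Observations~\ref{poly} and~\ref{psi}(1), and their values are at least $-77$. A hole with $k'$ sides adds at least $396+120k'-52(k'+3)\ge240$. Thus $\omega^*(f)\ge163$.
\end{proof}

\subsection{Two exceptional configurations}\label{sec-exc}

\subsubsection{A path with four edges in $H[B]$}\label{sec-path}

Such a path consists of corner edges. It would cost $36$, while its vertices have total capacity $35$. Let $q$ be one of its ends, and let $p$ be the neighbor of $q$ on the path. We shorten $pq$ and lengthen the other edges at $q$.

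Suppose that $q$ is present. Give $pq$ the length $7/9$. For each gluing pentagon in which $q$ itself was replaced by a copy, let the edges of $H'$ at $q$ inside it keep their weights, and make them a bundle of weight $2/9$ (Remark~\ref{bundle}). The copies of $q$ in that pentagon yield when the bundle is deleted, so their load is at most $1$. An edge from $q$ to a hidden vertex follows \eqref{hidden}. Every remaining edge of $H'$ at $q$ receives the cheap length $11/9$; if it is an inner edge of a piece, it is still paid by its other end.

When $q$ is absent, use the same lengths, except that $pq$ and the edges at $q$ outside $H_0$ have length $1$ and there are no bundles. Each copy of $q$ again depends only on two edges, with total $s_0$-value at most $8/3$.

A subgraph with even degrees that contains $pq$ contains an odd number of other edges at $q$, and so regains the lost $2/9$. Thus condition (a) of Lemma~\ref{join} holds, and so does (b) within the pieces. An inner vertex of a piece whose edge to $q$ has become cheap now pays at most $104/3-2$. Its cost is at most $104/3$ by Observation~\ref{balance}, since in case (2) that edge lies on $K$.

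In the payment problem, $pq$ now costs $7$, and the other edges at $q$ without a hidden end cost $11$. Demands are computed from the lengths for present $q$. We make two further changes.
\begin{itemize}[nosep]
\item On a pentagon through $q$ that avoids $pq$, the neighbors of $q$ have limit $7/9$.
\item Suppose that a pentagon $K_0$ contains a path $pquy$ with $u,y\notin B$. Then $y$ takes a share $2/13$ of $uy$ in advance. We count this payment in $\psi(K_0)$ when $y\in X$ and $u\notin X$.
\end{itemize}
Case (2) of Observation~\ref{balance} still gives cost at most $35$, because $11+13+13\cdot\frac79<35$ and $11+11+13=35$. The reduction to \eqref{closed} also remains valid.

We check that Lemma~\ref{faces} still holds. Suppose that $q\in X$. The saving of $24$ on $pq$ goes to the face $f_0$ opposite its pocket. For each other edge of $H_0[X]$ at $q$, subtract $24$ from the face that precedes it in the rotation at $q$ starting with $pq,f_0$. Thus $f_0$ loses nothing in total. Every further loss occurs at an angle at $q$ between two sides that were counted as $21$ and are worth at least $33$. So it does not affect our estimates.

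For a pentagon through $q$ that avoids $pq$, the value of $\psi$ does not increase. Indeed, either its demand falls by $4/9$, or it has a hidden vertex and its demand $1/3$ is below every limit.

Let $K_0$ be the pentagon containing $pq$, if there is one, and let $u$ be its other neighbor of $q$. Then $\psi(K_0)$ increases only if $u\notin X$. The increase is at most $78\cdot\frac29<24$ if $u$ is hidden, and at most $24$ otherwise. If $q\notin X$, the face containing $K_0$ has all four edges of $C$ on its boundary, and Cases 2--4 leave more than $24$. If $q\in X$ and $pq$ is its only edge in $H_0[X]$, then $f_0$ has $24$ to spare.

In the remaining case, $q$ has another edge in $H_0[X]$. Then $u$ is not hidden, and we may assume that $y\in X\setminus B$. As $u$ subtracts $78$ in the formula for $\psi$, we still have $\psi(K_0)\le52(|X_{K_0}|-2)$. As $y$ is not adjacent to $q$, the face $f_0$ has two vertices outside $B$, so it is not the special hexagon of Case 1. Only Case 2 needs a new argument. The inner vertices of the path cannot be ends of a segment, since both faces at their anchor edges are pockets. So either the segment has four sides with exactly one end in $B$, or it contains the whole path and $h\ge7$. Then \eqref{crude} gives
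\begin{equation}\label{fzero}
\omega^*(f_0)\ge59 .
\end{equation}
Thus there is a good strategy in this case too.

\subsubsection{A pentagon with four vertices in $B$}\label{sec-P}

Let $P=p_1p_2p_3p_4z$ be a pentagon of $H_0$ with all $p_i\in B$. Then $z\notin B$, and no other pentagon of $H_0$ has four vertices in $B$. For every $S$ put
\[
s_0(p_1p_2)=s_0(p_3p_4)=1,\qquad s_0(p_2p_3)=\tfrac{10}9,\qquad s_0(zp_1)=s_0(zp_4)=\tfrac53 .
\]
If $p_2$ is present, give $z$ the share $5/9$ on $zp_1$. Otherwise add $5/9$ to $s_0(p_2p_3)$. Then $\ell(P)=7$.

When an edge of $P$ lies in $J$, one of its ends yields, together with the copies of that end inside $P$. We choose an absent end if there is one. Otherwise we choose $z$ on the edges at $z$; on $p_1p_2$ and $p_3p_4$ we choose $p_1$ and $p_4$, respectively, with probability $7/9$; and on $p_2p_3$ we toss a fair coin. A present $p_i$ and its copies have load at most $7/9$, and the copies of an absent $p_i$ have load at most $8/3$. The cost for $z$ and its copies is $9(\frac53+\frac53+\frac59)=35$.

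If $P$ has a cross edge, its three pockets use all edges of $C$. Then $p_1$ and $p_4$ have the same anchor, so $H_0=P$ and we have a good strategy. Otherwise $P$ has three corner edges, $H$ has no cross edge, and the rest of $H_0$ lies inside the $5$-cycle $ap_1zp_4d$, where $a,d$ are the anchors of $p_1,p_4$. In this case we construct a coloring directly, letting the yielding rule depend on the point of $\mathbb R$ being assigned.

\medskip
\noindent{\bf Folding the outside of $P$.}
As in Section~\ref{sec-red}, repeatedly replace $p_1$, $z$ or $p_4$ in this $5$-cycle by an inner vertex adjacent to its two neighbors on the cycle. This produces three \emph{chains} of vertices, starting at $p_1$, $z$ and $p_4$. The chains of $p_1$ and $p_4$ lie in $B$, and the chain of $z$ avoids $B$. Identify each chain with its first vertex. In the new $G_0$, the vertex $z$ has no neighbor in $B$ except $p_1,p_4$, and it is their only common neighbor. All pentagons of $H_0$, and all $4$-cycles other than $C$, still bound faces. For the edges outside $P$, regard $p_i$ as present when the last vertex of its chain is present. The vertices of $P$ will pay nothing more.

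Let $i\in\{1,4\}$. For each vertex $x$ of the chain of $z$, let $v$ be the vertex of the chain of $p_i$ that was on the cycle when $x$ entered it (for $x=z$ this is $p_i$). Choose a set $A_{x,i}$ of measure $9/4$ with $L(x)\cap L(v)\subseteq A_{x,i}\subseteq L(x)$. When $zp_i\in J$, let $x$ yield on $A_{x,i}$. If a vertex of the chain of $p_i$ entered while $x$ was on the cycle, let it yield on $L(x)\setminus A_{x,i}$. This resolves all edges between the chains. The vertex $x$ loses no more than a vertex of cost $35$. Each later vertex of the chain of $p_i$ receives measure at least $\frac12(\frac94-\frac5{21})>1$.

Inside a pentagon $K\ne P$ of $H_0$, a copy of $p_i$ yields whenever an edge of $K$ at $p_i$ lies in $J$. By \eqref{hidden}, its load is at most $8/3$. A copy of $z$ inside $K$ yields when $zp_i\in J$ and the last vertex of the chain of $p_i$ is present, so its cost is at most $35$.

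\medskip
\noindent{\bf The payment problem.}
It remains to pay for the edges and pentagons outside $P$, where the vertices of $P$ have capacity $0$. If the fourth corner edge exists and meets $P$, make the changes of Section~\ref{sec-path}, with $q$ its end outside $P$.

We may assume that $V(P)\subseteq X$. To reuse the charges, give $V(P)$ its usual total capacity $61$, give $E(P)$ its usual cost $45$, and put $\psi(P)=12\cdot16$. No face as in R1 contains $z$, so
\[
\omega^*(P)=99-3\cdot24+2\cdot45-192=-75 .
\]
The estimates for all other faces remain valid, now with $c\le1$ and $\rho=0$. Moreover, the sides $zp_1$ and $zp_4$ are worth $45$, which is at least $12$ more than we counted. It suffices to show that a face $f\ne P$ has $\omega^*(f)\ge38$ if it has one of these sides, and $\omega^*(f)\ge75$ if it has both.

This is immediate in Cases 3 and 4, in Case 1 with $k\ne5$, and when \eqref{fzero} is used. In Case 1 with $k=5$ we have $\omega^*(f)\ge27+12$. If such a face has both sides, then $c=0$, as its fifth vertex would otherwise be hidden; so $\omega^*(f)\ge48+2\cdot24$.

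Consider Case 2.
\begin{itemize}[nosep]
\item If $h=2$, the segment is $p_1zp_4$, and $\omega^*(f)\ge51+24=75$.
\item If $h=3$ and $c=0$, then $f$ has only one of the two sides. By \eqref{crude} or \eqref{three}, $\omega^*(f)\ge58$.
\item If $h=3$ and $c=1$, the segment is $qp_1zp_4$ up to symmetry. A pentagon inside $f$ with $\psi>0$ must contain $zp_1$, and would have $\psi\le26+24$ if $zp_1$ had length $1$. The additional length $2/3$ lowers this by $52$, so $\Psi=0$. The side $qp_1$ is worth $0$, and hence $\omega^*(f)\ge99-114+90=75$.
\item If $h\ge4$, then \eqref{crude} or \eqref{four} gives $\omega^*(f)\ge88$, unless $h=4$, $c=1$ and $j=0$. In that case the two sides with exactly one end in $B$ meet different vertices outside $B$. So only one of them is at $z$, and $\omega^*(f)\ge43+12$.
\end{itemize}
The total charge is therefore nonnegative, and $H$ has the required coloring.

\subsection{Proofs of Theorems~\ref{main} and~\ref{ext}}\label{sec-end}

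We have shown that the coloring of $C$ extends whenever $G$ is reduced and every edge of $H[B]$ has a pocket. If such a graph has a cross edge, we have found a good strategy. The graphs $G_1,G_2$ of Claim~\ref{cross} are smaller than $G$, are reduced, and have a cross edge. So by induction every reduced graph with a cross edge has a good strategy. Hence no reduced graph is a counterexample, and Claim~\ref{reduced} proves Theorem~\ref{ext}.

For Theorem~\ref{main}, we may assume that $m$ is large, since $ch_m(G)\le4m$. Take $N=\lfloor\delta(m/\log m)^{1/3}\rfloor$ for a sufficiently small constant $\delta>0$, and let
\[
a=\left\lceil\frac{13}{4}\cdot\frac{m+1}{1-14/N}\right\rceil=\frac{13}4m+O\big(m^{2/3}(\log m)^{1/3}\big).
\]
By Lemma~\ref{round}, every triangle-free planar graph is $(a,m)$-choosable. \qed

\begin{remark}\label{limit}
Our strategies choose each vertex with probability at most $1/2$, and $13/4$ is best possible for such strategies. Give four vertices of a pentagon the same list of measure $r-1$, and give the fifth a list of measure $r$ that contains it. Together they receive at most $2(r-1)+\frac12$, which is less than $5$ when $r<13/4$. This is a limit of the method and not a lower bound for Question~\ref{q}.
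\end{remark}

\begin{thebibliography}{99}
\bibitem{ATV} N. Alon, Zs. Tuza and M. Voigt, Choosability and fractional chromatic numbers, \emph{Discrete Math.} 165/166 (1997), 31--38.
\bibitem{DH} Z. Dvo\v{r}\'ak and X. Hu, Fractional coloring of planar graphs of girth five, \emph{SIAM J. Discrete Math.} 34 (2020), 538--555.
\bibitem{EJ} J. Edmonds and E. L. Johnson, Matching, Euler tours and the Chinese postman, \emph{Math. Programming} 5 (1973), 88--124.
\bibitem{ERT} P. Erd\H{o}s, A. L. Rubin and H. Taylor, Choosability in graphs, \emph{Congr. Numer.} 26 (1980), 125--157.
\bibitem{EJS} T. Erlebach, K. Jansen and E. Seidel, Polynomial-time approximation schemes for geometric intersection graphs, \emph{SIAM J. Comput.} 34 (2005), 1302--1323.
\bibitem{FHRV} S. Fiorini, N. Hardy, B. Reed and A. Vetta, Approximate min-max relations for odd cycles in planar graphs, \emph{Math. Program.} 110 (2007), 71--91.
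\bibitem{GX} Y. Gu and R. Xu, The strong fractional choice number can exceed the choice number by an arbitrarily large amount, arXiv:2611.03236.
\bibitem{HL} X. Hu and J. Li, Counterexamples to relaxed multiplication in list coloring, arXiv:2611.03151.
\bibitem{HX} X. Hu and R. Xu, The strong fractional choice number of triangle-free planar graphs, arXiv:2602.13970.
\bibitem{JZ} Y. Jiang and X. Zhu, Multiple list colouring triangle free planar graphs, \emph{J. Combin. Theory Ser. B} 137 (2019), 112--117.
\bibitem{Koebe} P. Koebe, Kontaktprobleme der konformen Abbildung, \emph{Ber. S\"achs. Akad. Wiss. Leipzig, Math.-Phys. Kl.} 88 (1936), 141--164.
\bibitem{KSS} D. Kr\'al', J.-S. Sereni and L. Stacho, Min-max relations for odd cycles in planar graphs, arXiv:1108.4281.
\bibitem{NPW} J. Nederlof, M. Pilipczuk and K. W\c{e}grzycki, Bounding generalized coloring numbers of planar graphs using coin models, arXiv:2201.09340.
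\bibitem{Voigt} M. Voigt, A not 3-choosable planar graph without 3-cycles, \emph{Discrete Math.} 146 (1995), 325--328.
\bibitem{XZ} R. Xu and X. Zhu, The strong fractional choice number and the strong fractional paint number of graphs, arXiv:2110.00906.
\bibitem{Zhu} X. Zhu, Multiple list colouring of planar graphs, \emph{J. Combin. Theory Ser. B} 122 (2017), 794--799.
\end{thebibliography}

\end{document}
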